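\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\zz}{\mathbf Z}
\newcommand{\qq}{\mathbf Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cs}{\mathbin{\#}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Infinite Order Amphicheiral Knots\\ at Every Depth of the Bipolar Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Livingston found infinitely many prime strongly positive amphicheiral knots
that are independent in concordance. We show that for every $n\ge1$ such
knots can be chosen hyperbolic, topologically slice and $n$--bipolar. They
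remain independent modulo the subgroup generated by $(n+1)$--bipolar knots,
rationally slice knots, knots of Alexander polynomial one, and knots
concordant to their reverses. This proves a conjecture of Kim and Livingston
and answers a question of Kim. A parallel result holds for the solvable
filtration in the topological category.
\end{abstract}

\section{Introduction}

Strongly positive amphicheiral knots are algebraically slice, by a theorem of
Long \cite{lo}. Flapan \cite{fl} found a prime one that is not slice, and
Livingston \cite{li} proved that prime ones generate an infinitely generated
free subgroup of the concordance group. The reverse of a positive
amphicheiral knot is its concordance inverse. To show that such a knot has
infinite order one must therefore detect string orientation, which most
concordance invariants cannot do.

Two later results go further. Kim and Livingston \cite{kl} showed that
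topologically slice knots have infinite rank modulo the classes fixed by
reversal and the knots of Alexander polynomial one. Kim \cite{ki} showed that
the rational concordance group has infinite rank modulo the classes fixed by
reversal. In both cases, adding each knot to its mirror image gives an
independent family of composite strongly positive amphicheiral knots. Kim and
Livingston conjectured that their result holds in every term $\cT_n$,
$n\ge1$, of the bipolar filtration of topologically slice knots
\cite[Conjecture 1]{kl}. Kim asked whether a topologically slice knot can
fail to be rationally concordant to its reverse \cite[Question 1.5]{ki}.

Our main theorem settles both problems. In the smooth concordance group
$\cC$, let $\cB_n$, $\cQ$ and $\cC_\Delta$ be the subgroups represented by
$n$--bipolar knots, rationally slice knots and knots of Alexander polynomial
one. Let $\Fix$ be the subgroup fixed by reversal.

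\begin{thm}\label{main}
For every $n\ge1$, the group $\cT_n$ of topologically slice $n$--bipolar
knots contains an infinitely generated free subgroup $\cH_n$ such that:
\begin{enumerate}
\item every class in $\cH_n$ is represented by a hyperbolic strongly positive
amphicheiral knot;
\item $\cH_n$ injects into $\cC/(\cB_{n+1}+\cQ+\cC_\Delta+\Fix)$.
\end{enumerate}
\end{thm}

Reversal acts on $\cH_n$ by $-1$. Hence no nonzero element of $\cH_n$ is
fixed by reversal modulo $\cC_\Delta$, which proves the conjecture, or modulo
$\cQ$, which answers the question. We do not treat the second conjecture of
\cite{kl}, which asks for examples inside $\cC_\Delta$.

Livingston's theorem also holds in the topological category. There part of
our argument gives the following extension.

\begin{thm}\label{top}
For every $n\ge1$ there are infinitely many $(n)$--solvable hyperbolic
strongly positive amphicheiral knots, no nontrivial linear combination of
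which is rationally $(n.5)$--solvable.
\end{thm}

The groups $\cT_n/\cT_{n+1}$ were shown to have infinite rank by Cha and Kim
\cite{ck} for $n\ge2$ (see also \cite{ch2}) and by Kim, Kim and Kim
\cite{kkk} for $n=1$. We follow the plan of \cite{ck}, which grew out of
\cite{chh}: von Neumann signatures determine a metabolizer, and correction
terms of high degree branched covers exclude it. The use of higher-order
linking forms and localized derived series comes from \cite{cot1,chl1,chl2}.
Separating a knot from its mirror image by eigenspaces is the method of
\cite{li,kl,ki}.

We add three ingredients. A localization that inverts the polynomials in the
meridian, together with a counting argument, controls the cancellation
between a knot and its mirror image at any depth
(Proposition~\ref{count}). A twisting construction reduces the correction
term estimate to a short lattice calculation (Proposition~\ref{dcalc}).
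Finally, an equivariant band sum produces hyperbolic representatives
(Proposition~\ref{hyp}).

\section{Amphicheirality and filtrations}

For an oriented knot $K\subset S^3$ write $K^*$ for the mirror image, $K^r$
for the reverse, and $-K=(K^*)^r$ for the concordance inverse. The knot is
\emph{strongly positive amphicheiral} if an orientation reversing involution
of $S^3$ preserves $K$ and its orientation. Every knot $K\cs K^*$ has this
property. We write $M(K)$ for zero surgery on $K$, $\mu$ for the meridian,
and $\Sigma_q(K)$ for the $q$--fold cyclic branched cover.

Call $K$ \emph{rationally $n$--negative} if it bounds a smooth disk in a
compact oriented smooth 4--manifold $V$, with $\partial V=S^3$ and
$H_1(V;\qq)=0$, such that the following holds. The exterior $W$ of the disk
contains disjoint closed connected oriented surfaces $S_1,\dots,S_b$ of
self-intersection $-1$ that form a basis of $H_2(V;\qq)$, and each
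$\pi_1(S_i)$ maps into the derived subgroup $\pi_1(W)^{(n)}$. It follows that
$\partial W=M(K)$, that $H_1(W;\qq)\cong\qq$ is generated by $\mu$, and that
$b_2(W)=b$.

If $V$ is simply connected, $K$ is \emph{$n$--negative} \cite{chh}. The
positive versions use self-intersection $+1$, and \emph{bipolar} means both
positive and negative. A knot is \emph{rationally slice} if it bounds a
smooth disk in a rational homology ball. Boundary connected sum shows that
any knot representing a class in $\cB_n+\cQ$ is rationally $n$--bipolar. For
$(n)$--solvability and its rational version see \cite{cot1}.

To \emph{infect} a 3--manifold along a framed curve $\eta$ by a knot $J$ is to
replace a neighborhood of $\eta$ with the exterior of $J$, exchanging
meridian and longitude. When $\eta$ is a zero framed unknot in the complement
of a knot $R\subset S^3$, this ties $J$ into the strands of $R$ passing
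through $\eta$. We need the following facts, from
\cite[Propositions 3.1 and 3.3]{chh} and \cite[Proposition 3.1]{cot2}.

\begin{prop}\label{filt}
\begin{enumerate}
\item A knot that is unknotted by changing positive crossings is
$0$--positive.
\item Infecting a slice knot $R$ along $\eta\in\pi_1(S^3-R)^{(j)}$ by an
$n$--positive knot gives an $(n+j)$--positive knot.
\item Infecting an $(n)$--solvable knot $R$ along $\eta\in\pi_1(S^3-R)^{(n)}$
by a knot of Arf invariant zero gives an $(n)$--solvable knot.
\end{enumerate}
Statements (1) and (2) also hold with ``negative'' for ``positive''.
\end{prop}

\section{Signature and correction term results}

If $Y'$ is obtained from $Y$ by infection along $\eta$ by $J$, there is a
standard cobordism $E$ from $Y\sqcup M(J)$ to $Y'$. It is formed from
$(Y\sqcup M(J))\times I$ by identifying, at the top, a neighborhood of $\eta$
with the surgery solid torus of $M(J)$. We use it for both kinds of
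invariant.

\medskip\noindent{\bf Von Neumann signatures}\medskip

Say that a group $\Gamma$ has \emph{length $\le n$} if it has a normal series
with $n$ torsion-free abelian quotients. Then $\qq\Gamma$ is an Ore domain,
and we write $\cK$ for its skew field of fractions. If $X$ is a compact
connected manifold with $b_1(X)=1$ and $\pi_1(X)\to\Gamma$ is nontrivial,
then $H_0(X;\cK)=H_1(X;\cK)=0$ \cite[Section 2]{cot1}.

A homomorphism $\phi\colon\pi_1(Y)\to\Gamma$ on a closed 3--manifold has a
real invariant $\rho(Y,\phi)$. If $Y=\partial W$ over $\Gamma$, it is the
$L^2$--signature of the intersection form on $H_2(W;\cK)$ minus the signature
of $W$ \cite[Section 5]{cot1}. Let $\rho_0(J)$ be the average of the
Levine--Tristram signatures of $J$ over the circle. It equals
$\rho(M(J),\phi)$ whenever $\phi$ has infinite cyclic image \cite{cot2}.

\begin{prop}\label{rho}
\begin{enumerate}
\item If $K$ has crossing number at most $\kappa$, then
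$|\rho(M(K),\phi)|\le 69713280\,\kappa$ for every $\phi$.
\item Let $Y'$ be obtained from $Y$ by infection by $J$. Suppose that
$\phi'\colon\pi_1(Y')\to\Gamma$, with $\Gamma$ as above, has abelian image on
the exterior of $J$. Then $\phi'$ induces a homomorphism $\phi$ on
$\pi_1(Y)$. The difference $\rho(Y',\phi')-\rho(Y,\phi)$ is $0$ if $\phi'$
kills the meridian of $J$, and is $\rho_0(J)$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is \cite[Theorem 1.9]{ch1}. Part (2) is the argument of
\cite[Proposition 3.2]{cot2} and \cite[Lemma 2.3]{chl1}. Since $\phi'$ kills
the longitude of $J$, it extends over $E$. With coefficients in $\qq$ or
$\cK$, the first homology of the solid torus injects into that of $M(J)$.
Thus $H_2(E)$ comes from the boundary, and both signatures of $E$ vanish.
\end{proof}

Part (2) includes connected sum of knots, which is infection along a
meridian.

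Let $W$ be a compact connected oriented 4--manifold with boundary $M=M(K)$
such that $H_1(M;\qq)\to H_1(W;\qq)$ is an isomorphism. Put $b=b_2(W)$; this
is also the Euler characteristic of $W$. If $\phi\colon\pi_1(W)\to\Gamma$ is
nontrivial on $\mu$, then the vanishing result above and duality show that
$H_*(M;\cK)=0$, and that $H_*(W;\cK)$ is concentrated in degree two, where it
has dimension $b$. Call $W$ \emph{$n$--null} if for all such $\phi$:
\begin{itemize}
\item[(N1)] when $\Gamma$ has length $\le n$, there are $b$ classes in
$H_2(W;\qq\Gamma)$ whose intersection matrix is invertible over $\qq\Gamma$;
\item[(N2)] when $\Gamma$ has length $\le n+1$, $\rho(M,\phi)=0$.
\end{itemize}
The classes in (N1) necessarily form a basis of $H_2(W;\cK)$.

\begin{prop}\label{null}
If $K$ is rationally $(n+1)$--negative or rationally $(n.5)$--solvable, then
the associated manifold $W$ is $n$--null.
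\end{prop}

\begin{proof}
In the first case the $S_i$ lift to the $\Gamma$--cover whenever $\Gamma$ has
length $\le n+1$. The lifts have intersection matrix $-I$, so both signatures
equal $-b$. In the second case the Lagrangian and its duals
\cite[Definition 4.1]{cot1} have intersection matrix
$\left(\begin{smallmatrix}0&I\\ I&*\end{smallmatrix}\right)$, which gives
(N1), and (N2) is \cite[Theorem 4.2]{cot1}.
\end{proof}

Disjoint 1--cycles $x,y$ in $M$ with $\qq\Gamma$ coefficients have a linking
number $\lk(x,y)=X_0\cdot y\in\cK$, where $X_0$ is any $\cK$--chain in $M$
bounded by $x$. The next lemma is a form of the usual isotropy of the kernel
for higher-order linking forms \cite{cot1,chl1}.

\begin{lemma}\label{dual}
Let $W$ be $n$--null and let $\Gamma$ have length $\le n$. Let $\cR$ be a
subring of $\cK$ that contains $\qq\Gamma$ and is closed under the
involution. If $x$ and $y$ vanish in $H_1(W;\cR)$, then $\lk(x,y)\in\cR$.
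\end{lemma}

\begin{proof}
Choose $\cR$--chains $X,Y$ in $W$ bounded by $x,y$. Their boundaries are
disjoint, so $X\cdot Y\in\cR$ is defined. Add to $Y$ an $\cR$--linear
combination of the classes in (N1) so that it becomes orthogonal to each of
them. It is then orthogonal to all of $H_2(W;\cK)$. Since $X-X_0$ is a cycle,
$0=(X-X_0)\cdot Y=X\cdot Y\pm\lk(x,y)$.
\end{proof}

\medskip\noindent{\bf Correction terms}\medskip

Suppose that $H_1(Y)$ has odd order. For $z\in H_1(Y)$, let $d(Y,z)$ be the
Heegaard Floer correction term of the spin structure translated by the
Poincar\'e dual of $z$. Correction terms are additive and change sign with
orientation. If $Y$ bounds a smooth negative definite $X$ with $b_1(X)=0$,
then
\begin{equation}\label{os}
c_1(\mathfrak s)^2+b_2(X)\le 4d(Y,\mathfrak s|_Y)
\end{equation}
for every Spin$^c$ structure $\mathfrak s$ on $X$ \cite[Theorem 9.6]{os}. The
next proposition is the rational version of an obstruction from \cite{chh}.

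\begin{prop}\label{dneg}
\begin{enumerate}
\item If such an $X$ has intersection form $-I$, then $d(Y,z)\ge0$ for every
$z$ that vanishes in $H_1(X)$. Equality holds if $X$ is a rational ball.
\item Let $K$ be rationally $1$--negative via $V$. For all large primes $q$,
the $q$--fold cyclic cover $V_q$ of $V$ branched over the disk has boundary
$\Sigma_q(K)$, first Betti number zero, and intersection form $-I$.
\end{enumerate}
In particular, if $K$ is rationally $1$--bipolar, $q$ is a large prime and
$H_1(\Sigma_q(K))$ has odd order, then $d(\Sigma_q(K),0)=0$.
\end{prop}

\begin{proof}
(1) The Spin$^c$ structures that extend over $X$ form a conjugation invariant
coset of $\ker(H_1(Y)\to H_1(X))$. As the order is odd, the coset contains
the spin structure. Any extension can be changed by duals of closed surfaces
so that $c_1$ takes the values $\pm1$ on a diagonal basis. Now apply
\eqref{os}, to both orientations if $X$ is a rational ball.

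(2) Let $\epsilon\colon\pi_1(W)\to H_1(W)/\mathrm{torsion}=\zz$. For $q$ not
dividing $\epsilon(\mu)$, its reduction modulo $q$ defines a cover $W_q$ and
the branched cover $V_q$, with the stated boundary. The module
$H_1(W;\qq[t^{\pm1}])$ is finitely generated and torsion, and $t-1$ acts
invertibly on it. So does $t^q-1$ for all large primes $q$. The Wang sequence
then gives $b_1(W_q)=1$, whence $b_1(V_q)=0$. Euler characteristics give
$b_2(V_q)=qb$, and the $qb$ lifts of the $S_i$ have intersection matrix $-I$.

The last assertion follows by applying (1) and (2) to $K$ and to $-K$.
\end{proof}

Put $V_0(J)=-\frac12d(S^3_1(J))$ and write $J\preceq J'$ if
$V_0(J\cs -J')=0$. This is the $\nu^+$--order. It is transitive and
compatible with connected sum. Let $U$ be the unknot, $T_{2,3}$ the
right-handed trefoil, and $D_+(J,j)$ the positively clasped $j$--twisted
Whitehead double of $J$. One has $U\preceq T_{2,3}$.

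\begin{prop}[Sato {\cite[Theorem 1.5 and Corollary 1.3]{sa}}]\label{sato}
Every knot satisfies $J\preceq g_4(J)T_{2,3}$. In the equivalence relation
defined by $\preceq$, the knot $D_+(J,j)$ is equivalent to $U$ if
$j\ge2\tau(J)$, and to $T_{2,3}$ otherwise.
\end{prop}

The $\nu^+$--class of a companion is used to study branched covers in
\cite{ch2}. We need a one-sided statement of that kind.

\begin{lemma}\label{mono}
Let $H_1(Y)$ have odd order, and let $Y'$ be obtained from $Y$ by infection
along $\eta$ by a knot $J$ with $U\preceq J$. Then $d(Y',z)\le d(Y,z)$ for
every 1--cycle $z$ in $Y-\eta$.
\end{lemma}

\begin{proof}
The cobordism $E$ has $b_1(E)=0$, and $H_2(E;\qq)$ is carried by $M(J)$. It
is spin, because both spin structures on the solid torus extend over $M(J)$.
Translate a spin structure by the dual of $z\times I$. The resulting Spin$^c$
structure has torsion first Chern class.

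Remove two arcs from $-E$ to obtain a manifold with $b_1=0$, zero
intersection form, and boundary $Y\cs M(J)\cs -Y'$. For such a manifold,
\cite[Theorem 9.15]{os} states that the bottom correction term $d_b$ of the
boundary is at least $-\frac12$. The invariant $d_b$ is additive \cite{lr},
and by \cite[Proposition 4.12]{os},
\[
d_b(M(J))=d(S^3_{-1}(J))-\tfrac12=2V_0(-J)-\tfrac12=-\tfrac12 .
\]
Hence $d(Y,z)-d(Y',z)\ge0$.
\end{proof}

\section{Basic building blocks}\label{blocks}

Fix $n\ge1$ and an integer $m\ge1$ with $m+1$ prime. Put
\[
f=f_m=(m+1)-mt,\qquad g=m-(m+1)t=-t\bar f,\qquad k=(m+1)(2m+1),
\]
where the bar replaces $t$ with $t^{-1}$.

Let $R$ be the genus one knot called $K_{2m+1}$ in \cite{li}. It bounds a
disk with two bands, whose cores $\alpha,\beta_0$ are unknotted. The Seifert
form $\theta(x,y)=\lk(x^+,y)$ is
\[
\theta(\alpha,\alpha)=\theta(\beta_0,\beta_0)=0,\qquad
\theta(\alpha,\beta_0)=m,\qquad \theta(\beta_0,\alpha)=m+1 .
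\]
Let $\delta_0$ and $\gamma$ be small circles around the two bands, with
$\lk(\delta_0,\alpha)=\lk(\gamma,\beta_0)=1$.

Perform $+1$ surgery on $k$ parallel copies $\gamma_1,\dots,\gamma_k$ of
$\gamma$. This twists the second band and produces a knot $R'\subset S^3$.
The curve $\alpha$ remains unknotted, and the only change in the Seifert
matrix is that $\theta(\beta_0,\beta_0)$ becomes $-k$. On the twisted surface
choose a simple closed curve $\beta$ in the class $\beta_0+(m+1)\alpha$ that
meets $\alpha$ once. By the choice of $k$ we have $\theta(\beta,\beta)=0$.
Thus $R'$ has the same Seifert matrix in the basis $\alpha,\beta$ as $R$ has
in the basis $\alpha,\beta_0$.

Regard the twisted surface as a disk with two bands whose cores are $\alpha$
and $\beta$. The circle around the $\beta$--band is still $\gamma$. Let
$\delta$ be the circle around the $\alpha$--band. In the homology of the
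complement of the surface,
\begin{equation}\label{delta}
\delta=\delta_0-(m+1)\gamma .
\end{equation}

Let $T$ be the knot type of $\beta$; we will not need to identify it. For
knots $J$ and $D$, let $K(J,D)$ be obtained from $R'$ by infecting along
$\delta$ by $J$ and along $\gamma$ by $-T\cs D$. The cores of the bands now
have knot types $J$ and $T\cs -T\cs D$. Both have framing zero, so $K(J,D)$
is slice if $J$ or $D$ is slice, and likewise topologically. The Seifert form
is unchanged. The Alexander module is therefore
\begin{equation}\label{module}
\zz[t^{\pm1}]/(f)\ \oplus\ \zz[t^{\pm1}]/(\bar f),
\end{equation}
with the summands generated by lifts of $\delta$ and $\gamma$ respectively.
We use the same names for the lifts. In the mirror image $t$ is inverted, so
there $\delta$ is annihilated by $\bar f$ and $\gamma$ by $f$. The first
homology of the $q$--fold branched cover has odd order $((m+1)^q-m^q)^2$.

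From now on $D$ is the connected sum of $g_4(T)$ copies of $D_+(T_{2,3},0)$.
By Proposition~\ref{sato}, $U\preceq -T\cs D$.

\begin{prop}\label{dcalc}
If $U\preceq J$, then $d\big(\Sigma_q(K(J,D)),(2+t)\delta\big)\le-2$ for
every odd prime $q$.
\end{prop}

\begin{proof}
The branched cover is obtained from $\Sigma_q(R')$ by infecting along the
lifts of $\delta$ and $\gamma$ by $J$ and $-T\cs D$. By Lemma~\ref{mono} it
suffices to prove the inequality for $\Sigma_q(R')$.

Let $Y^\circ$ be the exterior in $\Sigma_q(R)$ of all the lifts of the
$\gamma_l$, and let $x_l$ be a meridian of $\gamma_l$. Cut along the lifted
Seifert surfaces. The Mayer--Vietoris sequence presents $H_1(Y^\circ)$ over
$\zz[t]/(t^q-1)$ with generators $\delta_0,\gamma,x_1,\dots,x_k$ and
relations $\alpha^+=t\alpha^-$ and $\beta_0^+=t\beta_0^-$. Explicitly,
\begin{equation}\label{rel}
g\gamma=0,\qquad f\delta_0+(1-t)(x_1+\dots+x_k)=0 .
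\end{equation}
Filling to obtain $\Sigma_q(R)$ sets $x_l=0$. Filling to obtain
$\Sigma_q(R')$ sets $x_l=-\gamma$. Note that $3m+2\le k$ and that
\begin{equation}\label{identity}
3m+2=(m+1)(2+t)+g .
\end{equation}
Let $z$ be a cycle in $Y^\circ$ representing
\[
(2+t)\delta_0+x_1+\dots+x_{3m+2}.
\]
In $\Sigma_q(R')$ it represents $(2+t)\delta$, by \eqref{delta}, \eqref{rel}
and \eqref{identity}. In $\Sigma_q(R)$ it represents $(2+t)\delta_0$.

Surgering the Seifert surface of $R$ along $\beta_0$ gives a slice disk. In
the rational ball branched over this disk, the classes
$\beta_0^+=(m+1)\delta_0$ and $\beta_0^-=m\delta_0$ vanish, as do their
translates. Hence $z$ vanishes there, and $d(\Sigma_q(R),z)=0$ by
Proposition~\ref{dneg}.

Let $Z$ be the trace of the $qk$ lifted surgeries, a cobordism from
$\Sigma_q(R)$ to $\Sigma_q(R')$. Both $f$ and $g$ are invertible in
$\qq[t]/(t^q-1)$. By \eqref{rel}, the lifted longitudes of the $\gamma_l$ are
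rationally null-homologous in $Y^\circ$. The 2--handles thus give a basis of
$H_2(Z;\qq)$ with intersection matrix $+I$. Also by \eqref{rel}, we have
$z=\sum_l y_lx_l$ in $H_1(Y^\circ;\qq)$, where
\[
y_l=\begin{cases}1-e,& l\le 3m+2,\\ -e,& l>3m+2,\end{cases}
\qquad e=(1-t)w,\qquad w=(2+t)/f .
\]
Write $y_l=\sum_i y_{l,i}t^i$. The $y_{l,i}$ are the rational linking numbers
of $z$ with the surgery curves. So the dual of $z\times I$, suitably
oriented, takes the values $y_{l,i}$ on our basis.

The manifold $Z$ is a branched cover of the trace of the surgeries on $S^3$.
On that trace take the characteristic class with value $1$ on each handle.
Its pullback to $Z$ is characteristic because $q$ is odd. The pullback has
value $1$ on each basis element and vanishes on $\partial Z$, so it is $c_1$
of a Spin$^c$ structure restricting to the spin structures at both ends.
Subtracting the dual of $z\times I$ gives a Spin$^c$ structure whose $c_1$
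has values $1-2y_{l,i}$. Apply \eqref{os} to $-Z$ with an arc removed. Since
$d(Y,z)=d(Y,-z)$, we obtain
\begin{equation}\label{gain}
d(\Sigma_q(R),z)-d(\Sigma_q(R'),z)\ \ge\ \sum_{l,i}(y_{l,i}-y_{l,i}^2).
\end{equation}

Give $\qq[t]/(t^q-1)$ the inner product in which the powers of $t$ are
orthonormal. The coefficients of $e$ sum to zero, so the right side of
\eqref{gain} equals $2\langle e,3m+2\rangle-k|e|^2$. From $e=w-tw$ we get
$\langle e,w\rangle=\frac12|e|^2$. Since $2+t=fw=w+me$, it follows that
\[
2(m+1)\langle e,2+t\rangle=(m+1)(2m+1)|e|^2=k|e|^2 .
\]
By \eqref{identity}, the right side of \eqref{gain} is therefore
$2\langle e,g\rangle$. Now $\langle e,g\rangle$ is the constant coefficient
of
\[
\bar g e=-t^{-1}f(1-t)w=(1-t^{-1})(2+t)=1+t-2t^{-1},
\]
which is $1$. Thus $d(\Sigma_q(R'),z)\le-2$.
\end{proof}

It remains to choose $J$. As in \cite{ck}, we iterate the stevedore pattern
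$P(J)=D_+(J,2)$. The knot $P(U)$ is slice, and $P(J)$ has Seifert matrix
$\left(\begin{smallmatrix}-1&1\\0&2\end{smallmatrix}\right)$. The meridian
$\eta$ of the companion is dual to the second basis curve. Up to a unit, its
Blanchfield self-pairing is therefore
\begin{equation}\label{bl}
\frac{(1-t)^2}{2t^2-5t+2}\ne0\quad\text{in }\qq(t)/\qq[t^{\pm1}].
\end{equation}

Let $\kappa$ bound the crossing numbers of $K(P^{n-1}(U),D)$ and
$K(P^{n-1}(U),-P^{n-1}(U))$, and put $C=69713280\,\kappa$. The knot
$D_+(-T_{2,3},-1)$, which also appears in \cite{kl}, has the Seifert form of
a trefoil and so has $\rho_0\ne0$. Let $J_0$ be a connected sum of an even
number of copies of $-D_+(-T_{2,3},-1)$, with
\begin{equation}\label{big}
|\rho_0(J_0)|>2C .
\end{equation}
Set $J_j=P^j(J_0)$ and define
\[
K_m=K(J_{n-1},D),\qquad K'_m=K(J_{n-1},-J_{n-1}).
\]

\begin{prop}\label{member}
The knot $K_m$ is topologically slice and $n$--bipolar, $K'_m$ is
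$(n)$--solvable, and $U\preceq J_{n-1}$.
\end{prop}

\begin{proof}
The knot $D$ has Alexander polynomial one, so it is topologically slice
\cite{fq}. Hence so is $K_m$.

Now apply Proposition~\ref{filt}. Changing clasps shows that $J_0$ is
$0$--negative, so $J_{n-1}$ is $(n-1)$--negative. As $K_m$ is obtained from
the slice knot $K(U,D)$ by infection along $\delta$, it is $n$--negative. The
axis of the untwisted Whitehead pattern is null-homotopic in the complement
of the unknot, so $D$ is $j$--positive for all $j$. As $K_m$ is obtained from
the slice knot $K(J_{n-1},U)$ by infection by $D$, it is $n$--positive. The
knot $K'_m$ is obtained from a slice knot by infecting along two curves in
the $n$th derived subgroup by knots of Arf invariant zero.

Finally, Proposition~\ref{sato} shows that $J_0$ is equivalent to $U$, since
$-1\ge2\tau(-T_{2,3})$. It also shows that each later $J_j$ is equivalent to
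$U$ or to $T_{2,3}$.
\end{proof}

\section{Positive amphicheiral knots of infinite order at depth $n$}

Let $K$ be either $K_m$ or $K_m'$. Throughout this section
\[
\bar K=N(K\cs K^*)\cs L,\qquad N\ge1,
\]
where the Alexander polynomial of $L$ is a product, possibly empty, of
factors $f_{m'}\bar f_{m'}$ with $m'\ne m$. None of the summands has an
Alexander root on the unit circle, so all have $\rho_0=0$.

Suppose that $M=M(\bar K)$ bounds an $n$--null manifold $W$. Let $G=\pi_1(W)$
and let $\epsilon\colon G\to\zz=\langle t\rangle$ be the surjection with
$\epsilon(\mu)=t^c$, $c>0$. Put
\[
A=H_1(M;\qq[t^{\pm1}]),\qquad B=H_1(W;\qq[t^{\pm1}]).
\]
The module $A$ and its nonsingular linking form come from the rational
Alexander module and Blanchfield form of $\bar K$ by substituting $t^c$ for
$t$.

Let $p$ be one of $f(t^c)$ and $\bar f(t^c)$. It is irreducible by
Eisenstein's criterion at the prime $m+1$. Comparing absolute values of roots
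shows that it is coprime to $\bar p$ and to $\Delta_L(t^c)$. By
\eqref{module}, the $p$--primary part $A_p$ of $A$ is a vector space of
dimension $2N$ over the field $F=\qq[t^{\pm1}]/(p)$. Each copy of $K$ or
$K^*$ contributes one basis vector, as follows.
\[
\begin{array}{c|cc}
 &\text{from }K&\text{from }K^*\\ \hline
p=f(t^c)&\delta&\gamma\\
p=\bar f(t^c)&\gamma&\delta
\end{array}
\]
Let $B_p$ be the image of $A_p$ in $B$. The linking form pairs $A_p$
perfectly with $A_{\bar p}$, and the kernel of $A\to B$ is isotropic by
Lemma~\ref{dual}. Hence
\begin{equation}\label{half}
\dim B_p+\dim B_{\bar p}\ge 2N .
\end{equation}

Call a basis vector \emph{loaded} if $\pm J_{n-1}$ or its mirror image was
tied along the corresponding curve. For $K=K_m$ the loaded vectors are the
$N$ copies of $\delta$. For $K=K'_m$ all $2N$ vectors are loaded. The table
shows that, for fixed $p$, the innermost companions at the loaded vectors of
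$A_p$ all have the same value of $\rho_0$. That value is $\rho_0(J_0)$ in the
first row and $-\rho_0(J_0)$ in the second.

\begin{prop}\label{count}
Let $\chi\colon B_p\to F$ be linear. Suppose that $\chi$ is nonzero on the
images of exactly $r$ loaded and $r'$ unloaded basis vectors of $A_p$. If
$r\ge1$, then $r'>r$.
\end{prop}

\begin{proof}
Call a copy of $K$ or $K^*$ \emph{active} if $\chi$ is nonzero on its basis
vector. Call the other copies, and $L$, \emph{inactive}.

\smallskip\noindent\emph{Step 1: a normal series.}
Embed $F$ in the injective module $\qq(t)/\qq[t^{\pm1}]$. Extend $\chi$ by
zero over the images of the other primary parts of $A$, and then to a module
homomorphism $B\to\qq(t)/\qq[t^{\pm1}]$. Put $G_1=\ker\epsilon$ and
\[
G_2=\ker\big(G_1\to B\to\qq(t)/\qq[t^{\pm1}]\big).
\]
Suppose $G_j$ has been defined, $j\ge2$, and put $\Gamma_j=G/G_j$. Let
$\cR_j$ be the subring of the skew field of fractions of $\qq\Gamma_j$
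generated by $\qq\Gamma_j$ and the field $\qq(\mu)$. It is closed under the
involution. Define
\[
G_{j+1}=\ker\big(G_j\to H_1(W;\zz\Gamma_j)\to H_1(W;\cR_j)\big).
\]
These maps are equivariant and their targets are rational vector spaces. By
induction, $G_j$ is normal in $G$, the quotient $G_j/G_{j+1}$ is torsion-free
abelian, and $\Gamma_j$ has length $\le j$. Let
$\phi\colon G\to\Gamma_{n+1}$ be the projection. By (N2), $\rho(M,\phi)=0$.

\smallskip\noindent\emph{Step 2: $\phi$ is abelian on each inactive summand.}
Let $\Pi$ be the group of such a summand, based so that it contains $\mu$.
Its commutator subgroup $\Pi'$ maps into $G_2$ by the choice of $\chi$.
Suppose that $\Pi'$ maps into $G_j$, $j\ge2$. The map $\Pi'\to H_1(W;\cR_j)$
factors through the Alexander module $\Pi'/\Pi''$. Its image is thus
annihilated by the Alexander polynomial evaluated at $\mu$, which is a unit
of $\cR_j$. So $\Pi'$ maps into $G_{j+1}$. By induction, $\phi(\Pi')=1$.

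\smallskip\noindent\emph{Step 3: the innermost companions.}
Consider a copy of $J_{n-1}$, possibly mirrored or reversed, in an active
summand. It determines nested knot exteriors $E_{n-1}\supset\dots\supset E_0$
in $M$, with meridians $\eta_{n-1},\dots,\eta_0$. The group $\pi_1(E_j)$ is
normally generated by $\eta_j$, and $\pi_1(E_{j-1})$ maps into its commutator
subgroup. The curve $\eta_{n-1}$ is parallel to $\delta$ or $\gamma$.

If this curve represents a basis vector of $A_{\bar p}$, then
$\eta_{n-1}\in G_2$. Hence $\eta_0\in G_{n+1}$, and $\phi$ is trivial on
$E_0$.

Otherwise it represents one of the $r$ loaded vectors on which $\chi$ is
nonzero. We claim that then
\[
\eta_{n-j}\in G_j-G_{j+1}\qquad(1\le j\le n).
\]
For $j=1$ this is the definition of $G_2$. Assume it for some $j<n$. The
image of $\pi_1(E_{n-j})$ in $\Gamma_{j+1}$ is infinite cyclic, generated by
the image $\nu$ of $\eta_{n-j}$, and $\nu\in\ker\epsilon$. The curve
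$\eta=\eta_{n-j-1}$ lies in $G_{j+1}$.

In the $\Gamma_{j+1}$--cover of $M$, each component over $E_{n-j}$ is the
infinite cyclic cover of $E_{n-j}$. A lift of $\eta$, multiplied by
$2\nu^2-5\nu+2$, bounds in its component. So the linking number of $\eta$
with a push-off lies in $\qq(\nu)$ and represents the classical Blanchfield
self-pairing. By \eqref{bl} it is not in $\qq[\nu^{\pm1}]$, and by
Lemma~\ref{ring} it is not in $\cR_{j+1}$. Since $j+1\le n$,
Lemma~\ref{dual} shows that $\eta$ is nonzero in $H_1(W;\cR_{j+1})$. That is,
$\eta\notin G_{j+2}$, which proves the claim.

The case $j=n$ shows that $\phi$ is abelian and nontrivial on $E_0$.

\smallskip\noindent\emph{Step 4: the estimate.}
Delete the inactive summands of $\bar K$, and replace every innermost
companion considered in Step 3 by the unknot. The result $K^\circ$ is a
connected sum of $r+r'$ knots of crossing number at most $\kappa$. By Steps 2
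and 3, Proposition~\ref{rho}(2) applies to each change. It gives
\[
0=\rho(M,\phi)=\rho(M(K^\circ),\phi^\circ)\pm r\rho_0(J_0)
\]
for an induced homomorphism $\phi^\circ$. By \eqref{big} and
Proposition~\ref{rho}(1), $2Cr<C(r+r')$. Hence $r'>r$.
\end{proof}

\begin{thm}\label{order}
\begin{enumerate}
\item If $K=K'_m$, then $\bar K$ is not rationally $(n.5)$--solvable.
\item If $K=K_m$, then $\bar K$ is not rationally $(n+1)$--bipolar.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose otherwise. Proposition~\ref{null} provides an $n$--null manifold $W$.
In case (2), $W$ is the exterior of a disk in a negative definite manifold
$V$.

For both choices of $p$, the unloaded vectors span $B_p$. Otherwise a nonzero
functional vanishing on them would have $r\ge1$ and $r'=0$, contrary to
Proposition~\ref{count}. In case (1) there are no unloaded vectors, so
$B_p=B_{\bar p}=0$. This contradicts \eqref{half}.

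In case (2) there are $N$ unloaded vectors for each $p$. By \eqref{half} they
form a basis of $B_p$. If some loaded vector were nonzero in $B_p$, one of
the coordinate functionals for this basis would have $r\ge1$ and $r'=1$,
again contrary to Proposition~\ref{count}. Hence every loaded vector vanishes
in $B$.

Consider the curve $\delta$ in the first copy of $K_m$. Since it vanishes in
$B$, there is an integer $h>0$ with $h\delta=0$ in $H_1(W;\zz[t^{\pm1}])$.
Choose an odd prime $q>h$ so large that Proposition~\ref{dneg} applies to $V$
and gives
\[
d(\Sigma_q(\bar K),0)=d(\Sigma_q(K_m),0)=0 .
\]
This is possible because both knots are rationally $1$--bipolar and their
branched covers have first homology of odd order.

In $H_1(V_q)$, each lift of $\delta$ is annihilated by $h$ and by
$(m+1)^q-m^q$. These integers are coprime by Lemma~\ref{primes}, so the lifts
vanish. Proposition~\ref{dneg} now gives
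$d(\Sigma_q(\bar K),(2+t)\delta)\ge0$. On the other hand, additivity and
Propositions~\ref{dcalc} and \ref{member} give
\[
d(\Sigma_q(\bar K),(2+t)\delta)
=d(\Sigma_q(\bar K),0)-d(\Sigma_q(K_m),0)+d(\Sigma_q(K_m),(2+t)\delta)\le-2 .
\]
This is a contradiction.
\end{proof}

\section{Completion of Theorems \ref{main} and \ref{top}}

\noindent{\bf Linear independence}\medskip

Let $\cH_n$ be generated by the classes of $K_m\cs K_m^*$, where $m+1$ runs
over the primes. Mirroring exchanges positive and negative, so
$\cH_n\subset\cT_n$ by Proposition~\ref{member}. Every $x\in\cH_n$ satisfies
$x^r=-x$.

Let $x=\sum a_m[K_m\cs K_m^*]$ be a nontrivial linear combination. Suppose
that $x=y+y'$ with $y\in\cB_{n+1}+\cQ+\cC_\Delta$ and $y'\in\Fix$. The first
of these subgroups is invariant under reversal, so it contains
$2x=x-x^r=y-y^r$. Thus $2x+[L_0]\in\cB_{n+1}+\cQ$ for some knot $L_0$ of
Alexander polynomial one.

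After changing the sign of $x$ if necessary, some $a_m$ is positive. Collect
$L_0$ and all the terms with other indices into a single knot $L$. Then
$2a_m(K_m\cs K_m^*)\cs L$ is rationally $(n+1)$--bipolar, contradicting
Theorem~\ref{order}(2). So the given generators form a basis of $\cH_n$, and
Theorem~\ref{main}(2) holds.

Similarly, the knots $K'_m\cs(K'_m)^*$ are $(n)$--solvable, and by
Theorem~\ref{order}(1) no nontrivial combination of them is rationally
$(n.5)$--solvable.

\medskip\noindent{\bf Hyperbolicity}\medskip

Every class under consideration has the form $[X\cs X^*]$. The following
proposition therefore completes both theorems.

\begin{prop}\label{hyp}
For every knot $X$, the knot $X\cs X^*$ is smoothly concordant to a
hyperbolic strongly positive amphicheiral knot.
\end{prop}

\begin{proof}
A compact orientable 3--manifold is \emph{excellent} if it is Haken, boundary
irreducible, atoroidal, anannular and not a ball. We use two results of Myers
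\cite[Theorem 1.1 and Lemma 2.1]{my}.
\begin{itemize}
\item In a compact connected orientable 3--manifold with no boundary spheres,
every proper arc is homotopic rel endpoints to an arc with excellent
exterior.
\item Suppose that a compact connected 3--manifold is split along a proper
two-sided surface, each component of which has negative Euler characteristic.
If the pieces are excellent, and both the copies of the surface and the rest
of the boundary are incompressible in them, then the manifold is excellent.
\end{itemize}

Let $\iota(x)=-x$ on $S^3=\mathbf R^3\cup\{\infty\}$. This involution
reverses orientation and exchanges the two balls $B_\pm$ bounded by the
sphere $S=\{x_3=0\}\cup\{\infty\}$. Represent $X\cs X^*$ by a knotted arc in
$B_+$, whose endpoints are exchanged by $\iota$, together with its image. Push a
small finger of the arc across $S$ and make the symmetric move. The knot now
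meets $S$ in six points. It has the form $\sigma\cup\iota\sigma$, where
$\sigma$ is a three string tangle in $B_+$.

Let $O\subset B_+$ be an unknot split from $\sigma$. In the exterior of
$\sigma\cup O$ choose an arc, running from the tube around $\sigma$ to the
tube around $O$, with excellent exterior $E$. Band $O$ to $\sigma$ along this
arc to form a tangle $\sigma'$. Let $\lambda$ be a small circle around the
band. It bounds a disk meeting $\sigma'$ twice.

Split the exterior of the link
$(\sigma'\cup\iota\sigma')\cup\lambda\cup\iota\lambda$ along the
six-punctured sphere $S$ and the two twice-punctured disks. A regular
neighborhood of the union of $\sigma'$ and its disk is also a regular
neighborhood of the union of $\sigma$, $O$ and the arc. So the pieces are $E$
and $\iota E$. The surface $\partial E$ is divided into a six-punctured
sphere, two pairs of pants, and annuli. None of these is a disk, so the
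dividing curves are essential in $\partial E$. Since $\partial E$ is
incompressible, so are all these subsurfaces. The link exterior is therefore
excellent, and it is hyperbolic by Thurston's theorem \cite{th}.

Perform $1/j$ surgery on $\lambda$ and $-1/j$ surgery on $\iota\lambda$. This
twists the two bands symmetrically, and gives a knot in $S^3$ that is
preserved, with its orientation, by $\iota$. For large $j$ it is hyperbolic,
by the hyperbolic Dehn surgery theorem \cite{th}. It is obtained from
$X\cs X^*$ by banding on the two components of a split unlink, so it is
concordant to $X\cs X^*$.
\end{proof}

\appendix
\section{Appendix: Two algebraic lemmas}

\begin{lemma}\label{ring}
Let $\Gamma$ have finite length, with skew field $\cK$, and let
$\epsilon\colon\Gamma\to\langle t\rangle$ be onto. Suppose that
$\epsilon(\mu)=t^c$ with $c>0$, and that $1\ne\nu\in\ker\epsilon$. If
$\cR\subset\cK$ is the subring generated by $\qq\Gamma$ and $\qq(\mu)$, then
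$\cR\cap\qq(\nu)=\qq[\nu^{\pm1}]$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_0\rtimes\langle s\rangle$, where $\Gamma_0=\ker\epsilon$
and $\epsilon(s)=t$. Let $\cK_0$ be the skew field of fractions of
$\qq\Gamma_0$. The skew field of Laurent series $\cK_0((s))$ contains
$\qq\Gamma$, and hence contains $\cK$.

A nonzero Laurent polynomial in $\mu$ is a monomial times $1-u$, where $u$
involves only positive powers of $s$. The geometric series shows that its
inverse lies in the subring $(\qq\Gamma_0)((s))$. Thus
$\cR\subset(\qq\Gamma_0)((s))$. Elements of $\qq(\nu)$ are constant series,
so $\cR\cap\qq(\nu)\subset\qq\Gamma_0$.

Now suppose that $x\in\qq\Gamma_0$ satisfies $v(\nu)x=v'(\nu)$, for Laurent
polynomials $v\ne0$ and $v'$. As a left $\qq[\nu^{\pm1}]$--module,
$\qq\Gamma_0$ is free on a set of coset representatives containing $1$.
Comparing coordinates gives $x\in\qq[\nu^{\pm1}]$.
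\end{proof}

\begin{lemma}\label{primes}
If $q$ is prime, every prime divisor $\ell$ of $(m+1)^q-m^q$ exceeds $q$.
\end{lemma}

\begin{proof}
The prime $\ell$ divides neither $m$ nor $m+1$. Modulo $\ell$, the quotient
$(m+1)/m$ is different from $1$ and has $q$th power $1$. So $q$ divides
$\ell-1$.
\end{proof}

\begin{thebibliography}{COT2}\small

\bibitem[C1]{ch1} J\,C Cha, \emph{A topological approach to Cheeger--Gromov
universal bounds for von Neumann $\rho$--invariants}, Comm. Pure Appl. Math.
69 (2016) 1154--1209.

\bibitem[C2]{ch2} J\,C Cha, \emph{Primary decomposition in the smooth
concordance group of topologically slice knots}, Forum Math. Sigma 9 (2021);
arXiv:1910.14629.

\bibitem[CK]{ck} J\,C Cha, M\,H Kim, \emph{The bipolar filtration of
topologically slice knots}, Adv. Math. 388 (2021); arXiv:1710.07803.

\bibitem[CHH]{chh} T Cochran, S Harvey, P Horn, \emph{Filtering smooth
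concordance classes of topologically slice knots}, Geom. Topol. 17 (2013)
2103--2162.

\bibitem[CHL1]{chl1} T Cochran, S Harvey, C Leidy, \emph{Knot concordance and
higher-order Blanchfield duality}, Geom. Topol. 13 (2009) 1419--1482.

\bibitem[CHL2]{chl2} T Cochran, S Harvey, C Leidy, \emph{Primary
decomposition and the fractal nature of knot concordance}, Math. Ann. 351
(2011) 443--508.

\bibitem[COT1]{cot1} T Cochran, K Orr, P Teichner, \emph{Knot concordance,
Whitney towers and $L^2$--signatures}, Ann. of Math. 157 (2003) 433--519.

\bibitem[COT2]{cot2} T Cochran, K Orr, P Teichner, \emph{Structure in the
classical knot concordance group}, Comment. Math. Helv. 79 (2004) 105--123.

\bibitem[F]{fl} E Flapan, \emph{A prime strongly positive amphicheiral knot
which is not slice}, Math. Proc. Cambridge Philos. Soc. 100 (1986) 533--537.

\bibitem[FQ]{fq} M Freedman, F Quinn, \emph{Topology of 4--manifolds},
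Princeton University Press (1990).

\bibitem[KKK]{kkk} M\,H Kim, S-G Kim, T Kim, \emph{One-bipolar topologically
slice knots and primary decomposition}, arXiv:1911.08055.

\bibitem[K]{ki} T Kim, \emph{Knot reversal and rational concordance},
arXiv:2202.02496.

\bibitem[KL]{kl} T Kim, C Livingston, \emph{Knot reversal acts non-trivially
on the concordance group of topologically slice knots}, arXiv:1904.12014.

\bibitem[LR]{lr} A Levine, D Ruberman, \emph{Generalized Heegaard Floer
correction terms}, Proceedings of the G\"okova Geometry--Topology Conference
2013, 76--96.

\bibitem[Li]{li} C Livingston, \emph{Infinite order amphicheiral knots},
Algebr. Geom. Topol. 1 (2001) 231--241.

\bibitem[Lo]{lo} D\,D Long, \emph{Strongly plus-amphicheiral knots are
algebraically slice}, Math. Proc. Cambridge Philos. Soc. 95 (1984) 309--312.

\bibitem[M]{my} R Myers, \emph{Excellent 1--manifolds in compact
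3--manifolds}, Topology Appl. 49 (1993) 115--127.

\bibitem[OS]{os} P Ozsv\'ath, Z Szab\'o, \emph{Absolutely graded Floer
homologies and intersection forms for four-manifolds with boundary}, Adv.
Math. 173 (2003) 179--261.

\bibitem[S]{sa} K Sato, \emph{The $\nu^+$--equivalence classes of genus one
knots}, arXiv:1907.09116.

\bibitem[T]{th} W Thurston, \emph{Three-dimensional manifolds, Kleinian
groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982) 357--381.

\end{thebibliography}
\end{document}
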